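\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AS}{\mathit{AS}}
\newcommand{\NZ}{\mathit{NZ}}
\newcommand{\vis}{\mathit{set}}
\newcommand{\Solve}{\mathit{Solve}}

\title{Solving Qualitative Multi-Objective Stochastic Games\\ One State at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Specifications for probabilistic multi-agent systems often combine several reachability and safety requirements, each of which must hold almost surely (AS) or with nonzero probability (NZ).
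Graf, Lin and Majumdar showed that turn-based stochastic games are determined and PSPACE-complete for conjunctions of such requirements, and for positive Boolean combinations of AS requirements.

We give a short, self-contained proof of their theorem.
One AS and one NZ requirement are merged into a single payoff with the three values $-\infty$, $0$ and $1$.
A lemma with four elementary cases then finds the values of the states one at a time, which gives determinacy and a polynomial space algorithm in the same induction.
The proof builds no auxiliary game for the upper bound and assumes no earlier result on stochastic games.
It also allows arbitrary Boolean combinations of reachability and safety objectives inside AS and NZ.
\end{abstract}

\section{Introduction}

\begin{table}[t]
\centering
\small
\begin{tabular}{l|l|l}
task & proof in \cite{GLM26} & this paper\\\hline
single objectives & cited determinacy theorem & \\
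several $\AS\lozenge$ & induction over the targets & \\
adding $\AS\square$ & restricted game & one recursion\\
adding one $\NZ\lozenge$ & goal unfolding, then a nonstochastic game & (Lemmas \ref{lem:one}--\ref{lem:solve})\\
adding one $\NZ\square$ & reduction to $\NZ\lozenge$ taken from \cite{SNLA24} & \\
polynomial space & search for a strategy tree & \\\hline
several $\NZ$; disjunctions & mixing strategies & the same\\\hline
\end{tabular}
\caption{The steps in the two proofs of Theorem~\ref{th:main}.}
\label{tab:steps}
\end{table}

In a turn-based stochastic game, two players and chance move a token through a finite graph.
Rational verification of probabilistic systems leads to such games in which player~1 has several goals at once \cite{GHLNW21,SNLA24}.
Having several goals changes the theory: Chen et al.\ \cite{CFKSW13} showed that with several probability thresholds a game need not be \emph{determined}, that is, both players may lack a winning strategy.

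Graf, Lin and Majumdar \cite{GLM26} studied the qualitative case, where each goal asks that a reachability ($\lozenge$) or safety ($\square$) objective hold almost surely ($\AS$) or with nonzero probability ($\NZ$).
General Boolean combinations of such goals are still not determined.
Their main theorem is that conjunctions, and positive Boolean combinations of $\AS$ goals, are determined and PSPACE-complete.
Its proof, the only one we know of, adds the four kinds of goals in turn and uses a different construction for each (Table~\ref{tab:steps}).

\paragraph{Contributions.}
We prove the theorem in full without distinguishing reachability from safety.
The central case is a query $\AS X\wedge\NZ Y$.
Give a play the payoff $-\infty$ if it violates $X$, the payoff $1$ if it satisfies both $X$ and $Y$, and the payoff $0$ otherwise.
Then the query says exactly that the expected payoff is positive.
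The middle value is what makes an induction possible.
It marks the positions where player~1 can still secure $X$ but not $Y$, and which she can therefore afford to reach with some probability.

The payoff depends only on the set of visited states, and that set can only grow, so we use recursion on it.
While the set stays fixed, the game is one of leaving a region through exits whose values are already known.
Lemma~\ref{lem:one} finds the value of one state of the region by inspecting the graph.
That state becomes a new exit, and we repeat.
The rest of the theorem follows by mixing strategies.
We do not revisit the NEXPTIME results of \cite{GLM26} on nondetermined queries.

\paragraph{Related Work.}
Several ingredients are borrowed.
The reductions in Sections \ref{sec:conj} and~\ref{sec:bool}, which split a query into parts and mix the strategies for the parts, are those of \cite{GLM26}; for disjunctions see also Winkler and Weininger \cite{WW21}.
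Recursion on what has been visited is standard.
Randour, Raskin and Sankur \cite{RRS17} use it to decide almost-sure multiple reachability in Markov decision processes in polynomial space, and \cite{GLM26} use it for conjunctions of $\AS\lozenge$ goals.
The traps and uniformly random strategies in Lemma~\ref{lem:one} come from the classical treatment of almost-sure reachability by de Alfaro, Henzinger and Kupferman \cite{dAHK07}.
The lower bound is the reduction of Fijalkow and Horn \cite{FH10}.

Encoding a hard constraint by $-\infty$ is a common device in optimization.
Our three values can be seen as a coarse form of the lexicographic values of Chatterjee et al.\ \cite{CKWW20}, who prove determinacy and a $\mathrm{NEXPTIME}\cap\mathrm{coNEXPTIME}$ bound for quantitative lexicographic reachability and safety.
What we add is the use of this three-valued payoff as the induction hypothesis, together with the symmetric case analysis of Lemma~\ref{lem:one}.
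The only theorem we use without proof is the PSPACE-hardness of quantified Boolean formulas.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:det} states and proves the theorem.

\section{Preliminaries}
\label{sec:prelim}

We work in the model of \cite{GLM26}.

\begin{definition}[Stochastic games]
A \emph{game} $\mathcal{G}=\langle S,s_0,A,P\rangle$ has a finite state set $S=S_1\uplus S_2\uplus S_c$ and an initial state $s_0$.
Each state $s$ has a nonempty set $A(s)\subseteq S$ of successors.
At $s\in S_i$ with $i\in\{1,2\}$, player $i$ selects the successor.
At $s\in S_c$ it is drawn from a distribution $P(s)$ with support $A(s)$.
\end{definition}

\begin{definition}[Strategies]
A \emph{history} is a finite path and a \emph{play} is an infinite path.
A \emph{strategy} of player $i$ assigns to each history ending in a state $s\in S_i$ a distribution over $A(s)$.
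\end{definition}

Strategies $\sigma$ of player~1 and $\tau$ of player~2, together with a starting state $s$, induce a probability measure $\Pr_s^{\sigma,\tau}$ on plays, with expectation $\E_s^{\sigma,\tau}$.
We write $\vis(\pi)$ for the set of states on a play $\pi$.
For $T\subseteq S$, the \emph{reachability} and \emph{safety} objectives are
\[
\lozenge T=\{\pi \mid \vis(\pi)\cap T\neq\emptyset\}
\qquad\text{and}\qquad
\square T=\{\pi \mid \vis(\pi)\subseteq T\}.
\]
In this paper an \emph{objective} is any Boolean combination of these, given as a formula.
Whether $\pi$ belongs to an objective can thus be decided in polynomial time from $\vis(\pi)$.

The pair $\sigma,\tau$ satisfies $\AS X$ if $\Pr_{s_0}^{\sigma,\tau}(X)=1$, and $\NZ X$ if $\Pr_{s_0}^{\sigma,\tau}(X)>0$.
A \emph{query} $\phi$ is a Boolean combination of such atoms.
Player~1 \emph{wins} $\phi$ if some $\sigma$ satisfies $\phi$ with every $\tau$.
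Player~2 \emph{wins} if some $\tau$ satisfies $\neg\phi$ with every $\sigma$.
The query is \emph{determined} if in every game one of the players wins.

A player can imitate an initial random choice among finitely many strategies.
This is a special case of Kuhn's theorem \cite{Kuhn53}.

\begin{proposition}[Mixing]
\label{prop:mix}
For strategies $\sigma_1,\dots,\sigma_m$ of player~1 there is a strategy $\sigma$ such that $\Pr_s^{\sigma,\tau}=\frac1m\sum_j\Pr_s^{\sigma_j,\tau}$ for all $\tau$ and $s$.
The same holds with the players exchanged.
\end{proposition}

\begin{proof}
Let $r_j(h)$ be the product of the probabilities that $\sigma_j$ gives to the moves of player~1 along the history $h$, and let $r=\frac1m\sum_j r_j$.
For $h$ ending in $S_1$ we have $\sum_t r(ht)=r(h)$, so we may put $\sigma(h)(t)=r(ht)/r(h)$, choosing arbitrarily if $r(h)=0$.
The corresponding product for $\sigma$ telescopes to $r(h)$.
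The probability of $h$ is this product times a factor that does not depend on the strategy of player~1.
So the two measures agree on cylinder sets, and hence are equal.
\end{proof}

\section{Determined Queries}
\label{sec:det}

\begin{theorem}[Graf, Lin and Majumdar \cite{GLM26}]
\label{th:main}
Let $\phi$ be a query over reachability and safety objectives that is either
\begin{enumerate}
\item a conjunction of $\AS$ and $\NZ$ atoms, or
\item a positive Boolean combination of $\AS$ atoms.
\end{enumerate}
Then $\phi$ is determined.
For each of the two classes, the problem of whether player~1 wins a given query in a given game is PSPACE-complete.
\end{theorem}

We prove determinacy and the upper bound for all objectives in the sense of Section~\ref{sec:prelim}, and the lower bound for reachability alone.
Exchanging the players gives the same result for the negated classes, namely disjunctions of $\AS$ and $\NZ$ atoms and positive Boolean combinations of $\NZ$ atoms.

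\subsection{Three-valued payoffs}

A \emph{payoff} is a measurable function $f$ from plays to $\{-\infty,0,1\}$.
With the convention $0\cdot(-\infty)=0$, its expectation lies in $\{-\infty\}\cup[0,1]$.
The \emph{score} of $\sigma,\tau$ from $s$ is the rounded expectation $\lceil \E_s^{\sigma,\tau} f\rceil$, where $\lceil-\infty\rceil=-\infty$.
So the score is $-\infty$ if $f=-\infty$ has positive probability.
Otherwise it is $1$ if $f=1$ has positive probability, and $0$ if not.

\begin{definition}[Value]
A payoff has \emph{value} $c\in\{-\infty,0,1\}$ at $s$ if, from $s$, player~1 has a strategy that scores at least $c$ against all strategies, and player~2 has a strategy that scores at most $c$ against all strategies.
Such strategies are called \emph{optimal}.
\end{definition}

There is at most one value.
To establish the value $-\infty$ we only need a strategy for player~2, and to establish the value $1$ we only need one for player~1.

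We begin with payoffs that are settled when the play leaves a region.
Let $\emptyset\neq N\subseteq S$, let $v\colon S\setminus N\to\{-\infty,0,1\}$, and let $d\in\{-\infty,0,1\}$.
The \emph{exit payoff} $f_{N,v,d}$ of a play is $v(t)$ if $t$ is its first state outside $N$, and $d$ if the play stays in $N$ forever.

\begin{lemma}[One more state]
\label{lem:one}
Every exit payoff $f=f_{N,v,d}$ has a value at some state of $N$.
Such a state and its value can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $w_1=-\infty$ and $w_2=1$ be the worst payoffs for the two players, and let $B_i=\{t\notin N\mid v(t)=w_i\}$ be the worst exits for player $i$.
Say that player $i$ \emph{can force} a set $Z$ at $s$ if either $s\in S_i$ and some successor of $s$ is in $Z$, or $s\notin S_i$ and all successors of $s$ are in $Z$.
For $i=1,2$ we make two definitions.
\begin{itemize}
\item A state $s\in N$ is \emph{$i$-exposed} if player $i$ cannot force $S\setminus B_i$ at $s$.
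\item Start with $Z=N$ and, as long as possible, delete from $Z$ a state at which the opponent of $i$ cannot force $Z\cup B_i$.
The set that remains is the \emph{trap} $Z_i$.
\end{itemize}
If no state is $i$-exposed, let $\rho_i$ be a strategy that chooses uniformly from $A(s)\setminus B_i$ at each $s\in N\cap S_i$.

\smallskip\noindent
\emph{Claim. Suppose that no state is $i$-exposed, and that $d\neq w_i$ or $Z_i=\emptyset$.
Then from every state of $N$, the strategy $\rho_i$ ensures $f\neq w_i$ almost surely.}

\smallskip
Under $\rho_i$ the play never steps from $N$ into $B_i$, which settles the case $d\neq w_i$.
If $Z_i=\emptyset$, we show that the play also leaves $N$ almost surely.
List $N$ as $z_1,\dots,z_n$ in order of deletion, and let $p$ be the minimum of $1/|S|$ and the positive transition probabilities.
If $z_k$ belongs to the opponent, all its successors lie outside $\{z_k,\dots,z_n\}\cup B_i$.
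Otherwise some successor does, and $\rho_i$ or chance picks it with probability at least $p$.
So each step, whatever the history, leaves $N$ or lowers the index with probability at least $p$.
The probability of staying in $N$ for $mn$ steps is therefore at most $(1-p^n)^m$, which tends to $0$ as $m$ grows.
This proves the claim.

\smallskip
Now take the first of the following cases that applies.
\begin{enumerate}
\item[(a)] \emph{For some $i$, we have $d=w_i$ and $Z_i\neq\emptyset$.}
From $Z_i$, the opponent of $i$ can keep the play in $Z_i$ until it enters $B_i$, if it ever does.
Either way $f=w_i$, so the value on $Z_i$ is $w_i$.

\item[(b)] \emph{Some state $s$ is $1$-exposed.}
Player~2 can ensure that the first step from $s$ enters $B_1$ with positive probability, so the value at $s$ is $-\infty$.

\item[(c)] \emph{Some state $s$ is $2$-exposed.}
Since (a) and (b) fail, the claim shows that $\rho_1$ avoids $-\infty$ almost surely.
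Under $\rho_1$ the first step from $s$ enters $B_2$ with positive probability.
Indeed, either $s\in S_2$ and all successors are in $B_2$, or $s\notin S_2$ and some successor is in $B_2\subseteq S\setminus B_1$, where $\rho_1$ or chance may pick it.
So the value at $s$ is $1$.

\item[(d)] \emph{None of the above holds.}
The claim applies to both players: almost surely, $\rho_1$ ensures $f\geq0$ and $\rho_2$ ensures $f\leq 0$.
So the value is $0$ on all of $N$.
\end{enumerate}
The exposed states and the traps can be computed in polynomial time.
\end{proof}

Next, fix a function $g\colon 2^S\to\{-\infty,0,1\}$.
For $U\subseteq S$ define the payoff
\[
g_U(\pi)=g\bigl(U\cup\vis(\pi)\bigr),
\]
in which the states of $U$ count as already visited.
States whose value for $g_U$ is known can be treated as exits.

\begin{lemma}[Substitution]
\label{lem:subst}
Let $N\subseteq U$, and suppose that $g_U$ has value $v(t)$ at every $t\notin N$.
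If $f=f_{N,v,g(U)}$ has value $c$ at $s\in N$, then so does $g_U$.
\end{lemma}

\begin{proof}
For every countable convex combination of elements $x_k\in\{-\infty\}\cup[0,1]$ we have
\begin{equation}
\label{eq:round}
\Bigl\lceil\sum_k p_kx_k\Bigr\rceil=\Bigl\lceil\sum_k p_k\lceil x_k\rceil\Bigr\rceil .
\end{equation}
This is because each side is $-\infty$ if some $x_k$ of positive weight is $-\infty$, and otherwise is $1$ exactly if some $x_k$ of positive weight is positive.

Let player~1 play optimally for $f$ until the play first leaves $N$.
If this happens at $t$, she forgets the past and plays optimally for $g_U$ from $t$.
Fix any strategy of player~2.
The switch does not affect $f$, so $\lceil\E f\rceil\geq c$.

Let $q$ be the probability of staying in $N$ forever.
Let $h$ range over the histories of positive probability $p_h$ that end at their first state $t_h$ outside $N$.
Since $N\subseteq U$, a play that stays in $N$ has payoff $g_U=g(U)$, and a play that extends $h$ has the same payoff $g_U$ as its suffix from $t_h$.
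After $h$, player~2 follows some strategy from $t_h$ and player~1 follows an optimal one, so $\lceil\E[g_U\mid h]\rceil\geq v(t_h)$.
By \eqref{eq:round},
\[
\lceil\E g_U\rceil
=\Bigl\lceil q\,g(U)+\sum_h p_h\bigl\lceil\E[g_U\mid h]\bigr\rceil\Bigr\rceil
\geq\Bigl\lceil q\,g(U)+\sum_h p_h\,v(t_h)\Bigr\rceil
=\lceil\E f\rceil\geq c .
\]
The argument for player~2 is the same with the inequalities reversed.
\end{proof}

\begin{algorithm}[t]
\caption{$\Solve(U)$ returns the values of $g_U$ at all states.}
\label{alg:solve}
\begin{algorithmic}
\For{$t\in S\setminus U$}
  \State $v(t)\gets$ the entry for $t$ in $\Solve(U\cup\{t\})$
\EndFor
\State $N\gets U$
\While{$N\neq\emptyset$}
  \State use Lemma~\ref{lem:one} to find $s\in N$ and the value $c$ of $f_{N,v,g(U)}$ at $s$
  \State $v(s)\gets c$; \quad $N\gets N\setminus\{s\}$
\EndWhile
\State \Return $v$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[All states]
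\label{lem:solve}
For every $U\subseteq S$, the payoff $g_U$ has a value at every state, and Algorithm~\ref{alg:solve} returns these values.
If $g$ can be evaluated in polynomial time, the algorithm runs in polynomial space.
\end{lemma}

\begin{proof}
We use induction on $|S\setminus U|$.
For $t\notin U$, the payoffs $g_U$ and $g_{U\cup\{t\}}$ agree on all plays that start at $t$.
So when the while loop begins, $g_U$ has value $v(t)$ at every $t\notin N$.
By Lemmas \ref{lem:one} and~\ref{lem:subst}, each iteration preserves this property and shrinks $N$.
At the end $N$ is empty.

At most $|S|+1$ calls are active at any time.
Each stores $O(|S|)$ bits and, apart from its recursive calls, runs in polynomial time.
\end{proof}

\begin{corollary}[One $\AS$ and one $\NZ$ atom]
\label{cor:pair}
For all objectives $X$ and $Y$, the query $\AS X\wedge\NZ Y$ is determined, and its winner can be computed in polynomial space.
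\end{corollary}

\begin{proof}
Consider the payoff that is $-\infty$ outside $X$, is $0$ on $X\setminus Y$, and is $1$ on $X\cap Y$.
It has the form $g_\emptyset$ for a function $g$ that can be evaluated in polynomial time.
A pair of strategies satisfies the query if and only if its score from $s_0$ is $1$.
By Lemma~\ref{lem:solve}, the value at $s_0$ exists and can be computed in polynomial space.
If it is $1$, the optimal strategy of player~1 wins.
If it is at most $0$, the optimal strategy of player~2 wins.
\end{proof}

Taking $Y=\lozenge S$, which contains every play, covers a single atom $\AS X$.

\subsection{Conjunctions}
\label{sec:conj}

\begin{lemma}[Conjunctions of $\AS$ and $\NZ$]
\label{lem:conj}
Every query $\phi=\bigwedge_{i=1}^k\AS X_i\wedge\bigwedge_{j=1}^m\NZ Y_j$ is determined, and its winner can be computed in polynomial space.
\end{lemma}

\begin{proof}
By adding atoms with the objective $\lozenge S$ we may assume $k,m\geq1$.
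Put $X=\bigcap_iX_i$.
Then $\phi$ is equivalent to the conjunction of the queries $\phi_j=\AS X\wedge\NZ Y_j$, which we solve one after another by Corollary~\ref{cor:pair}.
If player~2 wins some $\phi_j$, the same strategy wins $\phi$ for him.
Otherwise player~1 wins each $\phi_j$ with some strategy $\sigma_j$.
Against any $\tau$, the mixture of the $\sigma_j$ from Proposition~\ref{prop:mix} gives probability $1$ to $X$ and positive probability to every $Y_j$.
So it wins $\phi$.
\end{proof}

\subsection{Positive Boolean combinations}
\label{sec:bool}

\begin{lemma}[Positive combinations of $\AS$]
\label{lem:bool}
Every positive Boolean combination $\phi$ of atoms $\AS X_1,\dots,\AS X_k$ is determined, and its winner can be computed in polynomial space.
\end{lemma}

\begin{proof}
Call $I\subseteq\{1,\dots,k\}$ \emph{sufficient} if $\phi$ is true when exactly the atoms indexed by $I$ are true, and put $X_I=\bigcap_{i\in I}X_i$.
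As $\phi$ is monotone, it is equivalent to the disjunction of the atoms $\AS X_I$ over all sufficient $I$.
We go through these sets, reusing space, and solve each $\AS X_I$ by Corollary~\ref{cor:pair}.
If player~1 wins one of them, the same strategy wins $\phi$ for her.
Otherwise player~2 wins each of them with some strategy $\tau_I$.
Against any $\sigma$, the mixture of the $\tau_I$ gives probability less than $1$ to every $X_I$ with $I$ sufficient.
So it wins $\phi$ for player~2.
\end{proof}

\subsection{Hardness}

It is PSPACE-hard to decide the truth of a closed formula $Q_1x_1\cdots Q_nx_n\,\psi$, where $Q_k\in\{\exists,\forall\}$ and $\psi$ is in conjunctive normal form \cite{SM73}.
We recall the reduction of \cite{FH10} and check that randomized strategies do not affect it.

\begin{lemma}[Lower bound]
\label{lem:hard}
It is PSPACE-hard to decide whether player~1 wins a conjunction of $\AS$ reachability atoms.
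\end{lemma}

\begin{proof}
Take states $q_1,\dots,q_{n+1}$, with $q_1$ initial, and one state for each literal.
For $k\leq n$, the state $q_k$ belongs to player~1 if $Q_k=\exists$ and to player~2 otherwise.
Its successors are $x_k$ and $\neg x_k$, and both of these have the single successor $q_{k+1}$.
The state $q_{n+1}$ loops.
View each clause $C$ of $\psi$ as a set of literal states, and consider the query $\bigwedge_C\AS\lozenge C$.

If the formula is true, player~1 has a deterministic strategy under which every play meets every clause, and this strategy wins.
If it is false, player~2 has a deterministic strategy under which every play misses some clause.
There are finitely many clauses, so against any $\sigma$ one of them is missed with positive probability, and player~2 wins.
\end{proof}

The queries of Lemma~\ref{lem:hard} belong to both classes.
Together with Lemmas \ref{lem:conj} and~\ref{lem:bool}, this proves Theorem~\ref{th:main}.

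\end{document}
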